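\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Short Proofs of Lower Bounds for Online Parallel Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiao and Tan recently obtained two lower bounds for online makespan
minimization: $1.7491596\ldots$ for five machines and, by computer search,
$1.887111$ for $8192$ machines. This note proves the first bound at full
strength in about one page. It does not reach the second. For $8192$ machines,
and for every other multiple of $512$, it proves the weaker bound
$15/8=1.875$ from an explicit instance that can be checked without a computer.
\vskip 2mm\noindent\textbf{Keywords:} Scheduling, Online algorithm, Lower
bound, Makespan.
\end{abstract}

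\section{Introduction}
In online parallel machine scheduling, jobs are presented one at a time, and
each must be placed permanently on one of $m$ identical machines before the next
is shown. We refer to the processing time of a job as its \emph{size}. The sizes
of the jobs on a machine add up to its \emph{load}, and the largest load is the
\emph{makespan}.

For a job sequence $\mathcal J$, let $C^A(\mathcal J)$ be the makespan obtained
by a deterministic online algorithm $A$, and let $C^*(\mathcal J)$ be the least
makespan of any schedule. The \emph{competitive ratio} of $A$ is the supremum of
$C^A(\mathcal J)/C^*(\mathcal J)$. A number $\theta$ is a \emph{lower bound} if
every such algorithm has competitive ratio at least $\theta$.

Xiao and Tan \cite{XT26} prove three main results. Their Theorem~2.1 says that a
successful run of their construction certifies a lower bound. Their Theorem~3.1
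gives the bound $1.7491596\ldots$ for $m=5$. Their headline bound, $1.887111$,
comes from applying Theorem~2.1 to a computer-generated instance.

We reprove both theorems in full. The first follows from a short pigeonhole
argument. For the second we keep their instance and rearrange two offline
schedules, after which their seven-part lemma and its appendix are no longer
needed. \textbf{We fall short of the headline bound.} What we prove for large
$m$ is $15/8$, which is also below Rudin's bound of $1.88$ \cite{Rudin01}. Its
merit is that the whole proof is on the page. Table~\ref{tab:compare} shows how
the results compare; Rudin's values are quoted from \cite{XT26}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & $m=5$ & large $m$\\ \hline
Rudin \cite{Rudin01} & $1.748335$ & $1.875$ ($m=120$), \ $1.88$ ($m=3600$)\\
Xiao and Tan \cite{XT26} & $1.7491596\ldots$ & $1.887111$ ($m=8192$)\\
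This note & $1.7491596\ldots$ & $1.875$ ($m$ a multiple of $512$)\\ \hline
\end{tabular}
\caption{Lower bounds discussed in this note.}\label{tab:compare}
\end{table}

\textbf{Related Work:} Graham's List Scheduling \cite{Graham66} has competitive
ratio $2-1/m$, and the best ratio known for large $m$ is $1.9201$ \cite{FW00}.
Lower bounds built from phases of $m$ jobs go back to Faigle, Kern and Tur\'an
\cite{FKT89}. The method was developed by Bartal, Karloff and Rabani
\cite{BKR94}, Chen, van Vliet and Woeginger \cite{CVW94}, Albers \cite{Albers99},
who reached $1.852$, and Rudin \cite{Rudin01}. Janke \cite{Janke26} recently
improved the bound for four machines with a branching adversary.

Lemma~\ref{lem:phase} below is this classical argument, in essentially the form
given in \cite{Janke26}. Lemma~\ref{lem:fill} uses Graham's averaging argument.
The smallest sizes in the first five phases of our large instance follow the
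recurrence in \cite[Section~2.5]{XT26}. We have not compared that instance with
Rudin's instance for $120$ machines, and the two may be similar.

Section~2 sets up the framework and treats large $m$. Section~3 treats five
machines, and Section~4 concludes.

\section{Arbitrary Number of Machines}

\subsection{General Framework}
An instance has $N$ phases. Each of the first $N-1$ phases has $m$ jobs, and
Phase $N$ has $m+1$. Let $r_i$ be the smallest size in Phase $i$, and put
$S_i=r_1+\dots+r_i$.

\begin{lemma}\label{lem:phase}
Suppose that for every $i$ and every job of Phase $i$, say of size $p$, the jobs
up to and including it have a schedule of makespan at most $B$, where
\begin{equation}\label{eq:force}
S_i+p\ \ge\ \theta B .
\end{equation}
Then $\theta$ is a lower bound for $m$ machines.
\end{lemma}

\begin{proof}
Since Phase $N$ has $m+1$ jobs, any algorithm eventually puts two jobs of one
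phase on the same machine. Stop the first time this happens, at a job of size
$p$ in Phase $i$. Each earlier phase has placed exactly one job on every
machine. Hence the machine in question has load at least
$S_{i-1}+r_i+p=S_i+p\ge\theta B\ge\theta C^*$.
\end{proof}

This contains Theorem~2.1 of \cite{XT26}, with $\theta=1+\gamma$ and with their
last job counted in Phase $N$. Indeed, their initial phases of equal jobs
satisfy \eqref{eq:force} with $B=S_i$, because $r_i\ge\gamma S_i$ there. For
every later job, a successful run supplies a schedule of makespan at most
$(S_i+p)/(1+\gamma)$.

Within a run of equal jobs in one phase, a schedule for the last job serves for
all of them. So one schedule per size is enough.

\subsection{The Instance}
Let $m=512$ and $N=6$. The jobs are listed in order of arrival in
Table~\ref{tab:inst}. For each size $p$, let $\mathcal J_p$ be the set of jobs
of size at most $p$. The table gives the bound $B$ that we shall prove for
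$C^*(\mathcal J_p)$, and the spare capacity
\[
\Delta=512B-(\text{total size of }\mathcal J_p).
\]
Its last two columns are explained in the next subsection.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|r|r|r|r|c|r|r|r|}
\hline
$i$ & $S_i$ & $p$ & number & $B$ & $8(S_i+p)-15B$ & $\Delta$ & $k$ & $34k-4096+\omega$\\ \hline
1 & 1 & 1 & 512 & 1 & 1 & 0 & & \\ \hline
2 & 8 & 7 & 512 & 8 & 0 & 0 & & \\ \hline
3 & 42 & 34 & 384 & 40 & 8 & 3328 & & \\
  & & 35 & 96 & 41 & 1 & 480 & & \\
  & & 48 & 32 & 48 & 0 & 2528 & & \\ \hline
4 & 182 & 140 & 384 & 171 & 11 & 11744 & & \\
  & & 145 & 88 & 174 & 6 & 520 & & \\
  & & 158 & 24 & 181 & 5 & 312 & & \\
  & & 208 & 16 & 208 & 0 & 10808 & & \\ \hline
5 & 686 & 504 & 384 & 634 & 10 & 35384 & 512 & 13312\\
  & & 522 & 76 & 644 & 4 & 832 & 128 & 256\\
  & & 586 & 30 & 678 & 6 & 660 & 128 & 256\\
  & & 676 & 17 & 726 & 6 & 13744 & 512 & 13312\\
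  & & 784 & 5 & 784 & 0 & 39520 & 512 & 13312\\ \hline
6 & 1600 & 914 & 256 & 1340 & 12 & 90208 & 512 & 13312\\
  & & 1059 & 118 & 1418 & 2 & 5182 & 256 & 4608\\
  & & 1235 & 34 & 1512 & 0 & 11320 & 434 & 10660\\
  & & 1385 & 34 & 1592 & 0 & 5190 & 256 & 4608\\
  & & 1661 & 35 & 1739 & 3 & 22319 & 512 & 13312\\
  & & 1828 & 36 & 1828 & 4 & 2079 & 167 & 1792\\ \hline
\end{tabular}
\caption{The instance for $512$ machines.}\label{tab:inst}
\end{table}

\subsection{Completing a Schedule}
We place only the large jobs explicitly. Suppose that part of $\mathcal J_p$ has
been assigned, with all loads at most $B$. Call the other jobs \emph{leftover},
and call $B$ minus the load of a machine its \emph{room}. Declare some machines
\emph{closed} and the others \emph{open}. Let $k$ be the number of open machines
and $\omega$ the total room on the closed ones.

\begin{lemma}\label{lem:fill}
The assignment extends to a schedule of $\mathcal J_p$ with makespan at most $B$
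in each of the following cases.

(i) All leftover jobs have size $1$, and $\Delta\ge0$.

(ii) The leftover jobs are all of Phases $1$ and $2$ and part or all of Phase
$3$, at least $k/2$ of them have size $34$ or $35$, $k\ge128$, and
$\Delta\ge34k-4096+\omega$.
\end{lemma}

\begin{proof}
At any moment, the total room equals $\Delta$ plus the total size of the
unassigned jobs. All rooms are integers, so (i) follows.

For (ii), take the leftover jobs from largest to smallest, and put each on any
open machine with enough room. Suppose that a job of size $s$ fits on no open
machine. Let $V$ be the total size of the leftover jobs smaller than $s$. The
room on the open machines is at most $k(s-1)$ and exceeds $\Delta-\omega+V$.
Therefore
\[
34k-4096+V<k(s-1).
\]
For $s=1$ and $s=7$ we have $V=0$ and $V=512$ respectively, and the inequality
contradicts $k\ge128$. For $s=34$ or $35$ it contradicts $V\ge4096$. For $s=48$
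it contradicts $V\ge4096+17k$.
\end{proof}

The partial assignments are given in Table~\ref{tab:sched}. A term
$n(p_1,p_2,\dots)$ stands for $n$ open machines, each with \emph{slots} of
lengths $p_1,p_2,\dots$. A slot either holds one job no larger than itself or
stays empty. A term $n[p_1,p_2,\dots]$ stands for $n$ closed machines, each
holding jobs of exactly these sizes. Inside a list, exponents denote repetition.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|r|p{12.6cm}|}
\hline
$p$ & $B$ & machines\\ \hline
34 & 40 & $384(34)$, $128(7^4)$\\
35 & 41 & $384(34,7)$, $96(35)$, $32(7^4)$\\
48 & 48 & $384(34,7^2)$, $96(35)$, $32(48)$\\ \hline
140 & 171 & $384(140,7^2)$, $128(48,34^3)$\\
145 & 174 & $384(140,34)$, $88(145,7^4)$, $32(48,35^3)$, $8(7^{24})$\\
158 & 181 & $384(140,34,7)$, $88(145,35)$, $24(158,7^3)$, $16(48^2,35,7^7)$\\
208 & 208 & $192(140,34^2)$, $192(140,48,7^2)$, $88(145,7^2)$, $24(158)$, $16(208)$\\ \hline
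504 & 634 & $384(504)$, $128(208,140^3)$\\
522 & 644 & $384[504,140]$, $76(522)$, $52(208^3)$\\
586 & 678 & $384[504,140,34]$, $76(522,145)$, $30(586)$, $22(208^3)$\\
676 & 726 & $384(504,208)$, $76(522,140)$, $30(586,140)$, $17(676)$, $5(140^5)$\\
784 & 784 & $192(504,140^2)$, $192(504,208)$, $76(522)$, $30(586)$, $17(676)$, $5(784)$\\ \hline
914 & 1340 & $256(914,208^2)$, $256(784,522)$\\
1059 & 1418 & $256[914,504]$, $118(1059,208,145)$, $116(586,522,145^2)$, $20(784,145^4)$, $2(784,522)$\\
1235 & 1512 & $78[504^3]$, $256(914,586)$, $118(1059,158,145^2)$, $34(1235,208)$,\newline $22(784,145^5)$, $4(145^{10})$\\
1385 & 1592 & $256[914,504,140,34]$, $118(1059,522)$, $34(1235,208,145)$, $34(1385,158)$,\newline $22(784,504,145^2)$, $48(586,504,158^3)$\\
1661 & 1739 & $22(914,784)$, $30(914,586,208)$, $204(914,522,145^2)$, $118(1059,504,145)$,\newline $34(1235,504)$, $34(1385,208)$, $35(1661)$, $35(504^3)$\\
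1828 & 1828 & $36[1828]$, $128[914^2]$, $76[1059,522,145,34^3]$, $105[504^3,140^2,34]$,\newline $21(1059,504,208)$, $21(1059,145^5)$, $34(1235,586)$, $34(1385,145^3)$,\newline $35(1661,158)$, $22(784,504^2)$\\ \hline
\end{tabular}
\caption{Assignments of the large jobs.}\label{tab:sched}
\end{table}

\begin{theorem}\label{thm:large}
If $m$ is a multiple of $512$, then every online algorithm on $m$ machines has
competitive ratio at least $15/8$.
\end{theorem}

\begin{proof}
First let $m=512$. By the sixth column of Table~\ref{tab:inst},
\eqref{eq:force} holds with $\theta=15/8$. It remains to show that
$C^*(\mathcal J_p)\le B$. In Phases 1 and 2, give each machine one job of each
phase.

Every row of Table~\ref{tab:sched} lists $512$ machines, and every list sums to
at most $B$. In Phases 3 and 4, the slots accommodate all jobs except those of
size $1$, so Lemma~\ref{lem:fill}(i) applies. In Phases 5 and 6, the closed
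machines and the slots together accommodate all jobs larger than $48$. Both
claims are checked by counting, one phase at a time, matching the largest jobs
to the longest slots. We spell this out for the last row, where the jobs of
Phase 6 appear exactly as listed.
\begin{itemize}
\item In Phase 5, the closed machines leave $5,17,30,69$ jobs of sizes
$784,676,586,504$. There are $22,34,65$ slots of lengths $784,586,504$.
\item In Phase 4, they leave $16,24,12,174$ jobs of sizes $208,158,145,140$.
There are $21,35,207$ slots of lengths $208,158,145$.
\end{itemize}

Now apply Lemma~\ref{lem:fill}(ii) in Phases 5 and 6. The closed machines are
exactly full except in the last row, where $\omega=105\cdot2=210$. The number of
leftover jobs of size $34$ or $35$ is $96$, $224$ and $147$ for $p=586$, $1385$
and $1828$ respectively, and it is $480$ in the other rows. In each case it is
at least $k/2$. The last three columns of Table~\ref{tab:inst} verify the
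remaining hypotheses. Lemma~\ref{lem:phase} now gives the bound.

For $m=512h$, repeat every job except the last one $h$ times, and use $h$ copies
of each schedule.
\end{proof}

\section{Lower Bound for Five Machines}
The instance in this section is due to Xiao and Tan, as are three of the five
schedules. In the other two we distribute the small jobs differently, so that
every load either equals $B$ identically or is well below it.

Let
\[
f(\xi)=16\xi^4-46\xi^3-32\xi^2-13\xi+42 .
\]
On $(0,1)$ we have $f'(\xi)=64\xi(\xi^2-1)-138\xi^2-13<0$. Moreover
$f(0.749159)>0>f(0.749160)$. So $f$ has exactly one root $\beta$ in $(0,1)$, and
it lies between these two numbers. Define
\begin{align*}
L&=3(2\beta-1)(6-4\beta)\approx4.490, &
b&=15\beta(2\beta-1)\approx5.600,\\
d&=3(6+\beta)\approx20.247, &
a&=\beta L\approx3.364,\\
t&=(2\beta+1)b-L\approx9.500, &
u&=4(d-b)-5L-t\approx26.641,\\
z&=\tfrac13(2d-2b-t-5a)\approx0.992, &
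y&=\tfrac15b-z\approx0.128,\\
x&=L-a-\tfrac15b\approx0.006 .
\end{align*}
Substituting the enclosure of $\beta$ shows that each decimal is correct to
within $0.001$.

Phases 1 to 4 each consist of five equal jobs, of sizes $x$, $y$, $z$ and $a$
respectively. Phase 5 is $b,b,b,b,t$, and Phase 6 is $d,d,d,d,u,2d$. The
definitions give
\[
S_4=L,\qquad S_5=L+b=(2\beta-1)d,\qquad S_6=2\beta d .
\]

\begin{theorem}\label{thm:five}
Every online algorithm on five machines has competitive ratio at least
$1+\beta=1.7491596\ldots$
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:phase} with $\theta=1+\beta$. In Phases 1 to 4, giving
each machine one job of each phase yields $B=S_i$, and \eqref{eq:force} becomes
$r_i\ge\beta S_i$. This holds because $r_i/S_i>0.85$ for $i\le3$, and
$a=\beta L$.

For Phases 5 and 6 we use the following schedules. Exponents again denote
repetition, and subscripts give approximate loads.
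\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
p & B & \text{machines}\\ \hline
b & L+\frac45b & 4\times\{b,a,x\},\ \ \{a,x,y^5,z^5\}\\
t & 2b\approx11.20 & 2\times\{b,b\},\ \ \{t,z\}_{10.49},\ \
   \{a^3,x^5,y^5\}_{10.76},\ \ \{a^2,z^4\}_{10.70}\\
d & 28 & 4\times\{d,b,x,y,z\}_{26.97},\ \ \{t,a^5,x,y,z\}_{27.45}\\
u & d+b+2a\approx32.57 & 2\times\{d,b,a^2\},\ \ \{d,b^2,z\}_{32.44},\ \
   \{d,t,z^2,x^5,y^5\}_{32.40},\ \ \{u,a,z^2\}_{31.99}\\
2d & 2d & \{2d\},\ \ 2\times\{d,d\},\ \ \{t,b^2,a^5,z^3\},\ \
   \{u,b^2,z^2,x^5,y^5\}
\end{array}
\]
The decimals in this table are correct to within $0.02$, and each subscript is
more than $0.1$ below $B$. Every load without a subscript equals $B$. In the
first row this follows from the definitions of $x$ and $y$. In the last row, the
fourth machine has load $2d$ by the definition of $z$. The total size there is
$5L+4b+t+6d+u=10d$, so the fifth machine has load $2d$ as well.

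Finally, \eqref{eq:force} holds in each of the five rows:
\begin{align*}
S_5+b-\theta\bigl(L+\tfrac45b\bigr)&=\tfrac15(6-4\beta)b-\beta L=0,\\
S_5+t-2\theta b&=0,\\
S_6+d-28\theta&>50-49>0,\\
S_6+u-\theta(d+b+2a)&=(4-\beta)d-(5+3\beta)b-(3+2\beta+2\beta^2)L=3f(\beta)=0,\\
S_6+2d-2\theta d&=0. \qedhere
\end{align*}
\end{proof}

\section{Conclusions}
The five-machine theorem of \cite{XT26} needs only the pigeonhole principle,
five schedules and one quartic identity. For large $m$, placing the large jobs
by hand and the small ones greedily gives $15/8$ with twenty job sizes.

The bound $1.887111$ is not proved here, and we know of no proof of it that
avoids the computer-generated instance of \cite{XT26}. Rough estimates, which we
do not claim as a theorem, suggest that instances of this kind need many more
job sizes and almost perfect packings to reach that value. A short proof would
probably require a different construction.

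\end{document}
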